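\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\title{Dichotomy Theorems for Frozen Homomorphisms to Relational Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{ques}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{obs}[equation]{Observation}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand\Frz[1]{\textsc{$#1$-Frozen $H$-Colouring}}
\newcommand{\CSP}{\operatorname{CSP}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\begin{abstract}
A homomorphism to a relational structure $H$ is \emph{frozen} if no other homomorphism differs from it on just one vertex; i.e.\ if it is an isolated vertex of the reconfiguration graph. Brewster, Lee, Moore, Noel and Siggers classified the complexity of deciding whether a frozen homomorphism exists when $H$ is an undirected graph. We prove that, for \emph{every} finite relational structure $H$, this problem is solvable in polynomial time or NP-complete, and that counting frozen homomorphisms is solvable in polynomial time or \#P-complete. Both criteria are decidable. Both theorems remain true when a reconfiguration step may change any fixed number of vertices. For two-element structures and single-vertex steps, we list the tractable decision problems.

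The algorithm rests on a dichotomy for constraints of unbounded arity which are defined by a fixed finite automaton. We prove this by extending cyclic polymorphisms from the domain to sets of states.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{structure} $H$ consists of a finite non-empty set $V(H)$ of \emph{vertices} and, for each symbol $R$ in a finite signature, a relation $R(H)$ on $V(H)$ of some positive arity. Graphs, digraphs and edge-coloured graphs are examples. If $G$ and $H$ have the same signature, then a \emph{homomorphism} from $G$ to $H$, or an \emph{$H$-colouring} of $G$, is a map $f:V(G)\to V(H)$ which sends $R(G)$ into $R(H)$ for every $R$. We call the vertices of $H$ \emph{colours}. A \emph{tuple} of $G$ is an element of some $R(G)$, taken together with its symbol $R$.

The \emph{constraint satisfaction problem} $\CSP(H)$ asks whether a given structure has an $H$-colouring. Schaefer~\cite{Schaefer} showed that it is solvable in polynomial time or NP-complete when $H$ has two vertices, and Hell and Ne\v{s}et\v{r}il~\cite{HN} did the same for graphs. The dichotomy for all structures, conjectured by Feder and Vardi~\cite{FV}, was proved by Bulatov~\cite{Bulatov} and Zhuk~\cite{Zhuk}.

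Reconfiguration concerns the way in which the $H$-colourings of $G$ are linked by changing one colour at a time. It has been studied for cliques~\cite{BC,CHJ}, for other graphs~\cite{BLMNS,Wrochna}, for digraphs~\cite{LMS} and for constraint languages~\cite{GKMP,Kimura}. The most basic obstruction to reconfiguration is a colouring which cannot be changed at all. Such isolated solutions also arise in statistical physics, where they are associated with hard random instances~\cite{ZM}.

For $r\geq1$, say that an $H$-colouring $f$ of $G$ is \emph{$r$-frozen} if every other $H$-colouring of $G$ differs from $f$ on more than $r$ vertices. We write \emph{frozen} for $1$-frozen. For fixed $H$ and $r$, the problem \Frz{r} is as follows:
\begin{itemize}
\item[] \textbf{Instance:} A structure $G$ with the signature of $H$.
\item[] \textbf{Question:} Does $G$ have an $r$-frozen $H$-colouring?
\end{itemize}
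This problem is in NP. It was introduced for graphs, with $r=1$, by Brewster, Lee, Moore, Noel and Siggers~\cite{BLMNS}, who proved an explicit dichotomy in that case.\footnote{In~\cite{BLMNS}, a vertex of $G$ with a loop may only move to an adjacent colour. We impose no such rule. The definitions agree whenever $G$ has no loops, and so the problems coincide whenever $H$ has none.} Their theorem is the analogue for frozen colourings of the theorem of Hell and Ne\v{s}et\v{r}il. Our main result is the analogue of the theorem of Bulatov and Zhuk. As far as we know, it is new already for digraphs and for structures with two vertices.

\begin{thm}
\label{mainThm}
For every structure $H$ and every $r\geq1$, \Frz{r} is either solvable in polynomial time or NP-complete.
\end{thm}

The criterion is stated in Theorem~\ref{generalThm}, and it can be decided from $H$ and $r$. For graphs, the tractable cases require little more than a test for bipartiteness. In general they are much richer: every $\CSP(A)$ is equivalent to one of these problems (Proposition~\ref{allCSP}). We also classify the counting problem, with completeness taken under polynomial-time Turing reductions.

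\begin{thm}
\label{countThm}
For every structure $H$ and every $r\geq1$, the problem of counting the $r$-frozen $H$-colourings of a given structure is either solvable in polynomial time or \#P-complete.
\end{thm}

Again, the criterion is decidable. The closest earlier work on counting is that of Goldberg and Jerrum~\cite{GJ} on locally maximal solutions of Boolean constraint problems, where only changes from $0$ to $1$ have to be impossible.

Our proofs use the dichotomy theorems for ordinary constraint satisfaction, but these do not apply directly. Adding a tuple to $G$ can create a frozen colouring, whereas it can never create a colouring. Moreover, the condition that a vertex cannot change colour involves all of its neighbours at once. It is a relation of unbounded arity, which may have exponentially many tuples, and so cannot be handed to an algorithm which reads relations as tables.

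However, this condition can be checked by a finite automaton. Constraint satisfaction with relations given by automata was studied by Bulatov, Gong, Khoussainov and Wang~\cite{BGKW}, and Kalampakas~\cite{Kalampakas} proved tractability in the presence of an edge polymorphism. We need a full dichotomy for a fixed automaton, which we have not found in the literature. It is stated in full as Theorem~\ref{autThm}; here is a special case.

\begin{thm}
\label{regularThm}
Let $L$ be a regular language over a finite set $D$. Given a list of strings of variables, consider the problem of deciding whether some assignment of values in $D$ turns each string into a word of $L$. This problem is either solvable in polynomial time or NP-complete.
\end{thm}

We prove the theorem on automata in the next section. In Section~\ref{frozenSection}, we show that \Frz{r} is equivalent to a problem defined by an automaton and deduce Theorem~\ref{mainThm}. Theorem~\ref{countThm} is proved in Section~\ref{countSection}. In Section~\ref{booleanSection}, we make the criterion explicit for two colours and $r=1$. Section~\ref{conclusion} contains some remarks and questions.

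\section{Constraints Defined by an Automaton}
\label{autSection}

\subsection{Preliminaries}

We write $[n]$ for $\{1,\dots,n\}$, and we apply operations to tuples coordinatewise.

\begin{defn}
An operation $\omega:D^p\to D$ \emph{preserves} a relation $R$ on $D$ if $\omega(a_1,\dots,a_p)\in R$ whenever $a_1,\dots,a_p\in R$. It is a \emph{polymorphism} of a structure, or of a family of relations, if it preserves each of the relations. It is \emph{cyclic} if $p\geq2$ and
\[\omega(x_1,x_2,\dots,x_p)=\omega(x_2,\dots,x_p,x_1)\quad\text{for all }x_1,\dots,x_p\in D.\]
\end{defn}

We use the dichotomy for constraint satisfaction in the following form. Part~(\ref{easyPart}) is due to Bulatov~\cite{Bulatov} and Zhuk~\cite{Zhuk}, and part~(\ref{primePart}) to Barto and Kozik~\cite{BK}. Part~(\ref{hardPart}) combines~\cite{BK} with the work of Bulatov, Jeavons and Krokhin~\cite{BJK}.

\begin{thm}[\cite{BK,Bulatov,BJK,Zhuk}]
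\label{cspThm}
Let $A$ be a structure.
\begin{enumerate}[(a)]
\item\label{easyPart} If $A$ has a cyclic polymorphism, then $\CSP(A)$ is solvable in polynomial time.
\item\label{primePart} If $A$ has a cyclic polymorphism, then it has one of arity $p$ for every prime $p>|V(A)|$.
\item\label{hardPart} If $A$ has no cyclic polymorphism, then $\CSP(A)$ is NP-complete.
\end{enumerate}
\end{thm}

These results are often stated for idempotent polymorphisms of cores. The form above is equivalent, since $A$ has a cyclic polymorphism of a given arity if and only if its core has an idempotent one.

Our automata read their input in blocks. Each block has a type, which is specified by the constraint.

\begin{defn}
An \emph{automaton} $\cA$ over a finite non-empty set $D$ consists of
\begin{itemize}
\item a finite set $Q$ of \emph{states}, an \emph{initial} state $q_0\in Q$ and a set $Q^+\subseteq Q$ of \emph{accepting} states,
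\item a finite set $\Sigma$ of \emph{types}, where each $\sigma\in\Sigma$ has an \emph{arity} $k_\sigma\geq0$, and
\item a map $\delta_\sigma:Q\times D^{k_\sigma}\to Q$ for each $\sigma\in\Sigma$.
\end{itemize}
\end{defn}

For a word $w=\sigma_1\cdots\sigma_n\in\Sigma^*$, put $k_w:=k_{\sigma_1}+\dots+k_{\sigma_n}$. Given $a\in D^{k_w}$, cut $a$ into consecutive blocks $a^1,\dots,a^n$ of lengths $k_{\sigma_1},\dots,k_{\sigma_n}$ and let $q_i:=\delta_{\sigma_i}(q_{i-1},a^i)$ for $i\in[n]$. We write $q(w,a):=q_n$. The \emph{relations of $\cA$} are
\[R_w:=\left\{a\in D^{k_w}: q(w,a)\in Q^+\right\}\quad\text{for } w\in\Sigma^*\text{ with }k_w\geq1.\]
The problem $\CSP(\cA)$ is as follows:
\begin{itemize}
\item[] \textbf{Instance:} A list of \emph{constraints} $(w,x)$, where $w\in\Sigma^*$ and $x$ is a tuple of $k_w\geq1$ variables, not necessarily distinct.
\item[] \textbf{Question:} Is there a \emph{solution}; i.e.\ a map $h$ from the variables which occur to $D$ such that $h(x)\in R_w$ for every constraint $(w,x)$?
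\end{itemize}

\begin{thm}
\label{autThm}
Let $\cA$ be an automaton. If the relations of $\cA$ have a common cyclic polymorphism, then $\CSP(\cA)$ is solvable in polynomial time. Otherwise, it is NP-complete. It is decidable, given $\cA$, whether such a polymorphism exists.
\end{thm}

Theorem~\ref{regularThm} is the case of a single type of arity one.

\subsection{Sets of States and Proof of Theorem~\ref{autThm}}

It is standard to break a constraint given by an automaton into a chain of short constraints, using one new variable for each intermediate state; see, e.g.,~\cite{BCP}. For us, this is not enough. The state reached on $\omega(a_1,\dots,a_p)$ need not be determined by the states reached on $a_1,\dots,a_p$, and so there is no evident way to extend a polymorphism $\omega$ to the new variables. Instead, we let each new variable hold a \emph{set} of states which contains the true one.

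\begin{defn}
Let $\cA^\sharp$ be the structure whose vertex set is the disjoint union of $D$ and the power set of $Q$. Its relations are the unary relation $D$ and
\begin{align*}
\mathrm{Start}&:=\{X\subseteq Q: q_0\in X\},\\
\mathrm{Accept}&:=\{X\subseteq Q: X\subseteq Q^+\},\\
\mathrm{Step}_\sigma&:=\left\{(X,a,X'): X,X'\subseteq Q,\ a\in D^{k_\sigma},\ \delta_\sigma(q,a)\in X'\text{ for all }q\in X\right\}\quad\text{for }\sigma\in\Sigma.
\end{align*}
\end{defn}

\begin{lem}
\label{chainLem}
Let $w=\sigma_1\cdots\sigma_n$ and let $a\in D^{k_w}$ have blocks $a^1,\dots,a^n$. Then $a\in R_w$ if and only if there exist $X_0,\dots,X_n$ with $X_0\in\mathrm{Start}$, $X_n\in\mathrm{Accept}$ and $(X_{i-1},a^i,X_i)\in\mathrm{Step}_{\sigma_i}$ for all $i\in[n]$.
\end{lem}

\begin{proof}
Let $q_0,\dots,q_n$ be the states visited when reading $a$. If $a\in R_w$, then take $X_i:=\{q_i\}$. Conversely, given the sets, we have $q_i\in X_i$ by induction on $i$, and so $q_n\in Q^+$.
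\end{proof}

\begin{lem}
\label{extendLem}
The relations of $\cA$ have a common cyclic polymorphism if and only if $\cA^\sharp$ has a cyclic polymorphism.
\end{lem}

\begin{proof}
A cyclic polymorphism of $\cA^\sharp$ restricts to a cyclic operation on $D$. Applying it to the chains in Lemma~\ref{chainLem} shows that this restriction preserves every $R_w$.

For the other direction, let $\omega:D^p\to D$ be cyclic and preserve every $R_w$. We extend $\omega$ to $V(\cA^\sharp)$. For $X_1,\dots,X_p\subseteq Q$, let $\omega(X_1,\dots,X_p)$ be the set of all states
\[q\bigl(w,\omega(a_1,\dots,a_p)\bigr)\]
such that $w\in\Sigma^*$, $a_1,\dots,a_p\in D^{k_w}$ and $q(w,a_j)\in X_j$ for every $j\in[p]$. Note that the same word $w$ is used for all $j$. If the arguments include both elements of $D$ and subsets of $Q$, then let the value be $\emptyset$. The extension is cyclic, because rotating $X_1,\dots,X_p$ merely rotates $a_1,\dots,a_p$. It clearly preserves $D$, and taking $w$ to be the empty word shows that it preserves $\mathrm{Start}$.

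Suppose that $X_1,\dots,X_p\in\mathrm{Accept}$, and let $w,a_1,\dots,a_p$ be as above. If $k_w\geq1$, then each $a_j$ lies in $R_w$, and hence so does $\omega(a_1,\dots,a_p)$. If $k_w=0$, then $\omega(a_1,\dots,a_p)$ and $a_1$ are both the empty tuple. In either case $q(w,\omega(a_1,\dots,a_p))\in Q^+$. So $\mathrm{Accept}$ is preserved.

Finally, suppose that $(X_j,b_j,X_j')\in\mathrm{Step}_\sigma$ for $j\in[p]$. Let $q\in\omega(X_1,\dots,X_p)$ arise from $w,a_1,\dots,a_p$. Writing $a_jb_j$ for the concatenation, we have
\[q(w\sigma,a_jb_j)=\delta_\sigma\bigl(q(w,a_j),b_j\bigr)\in X_j'\quad\text{for }j\in[p].\]
Therefore,
\[\delta_\sigma\bigl(q,\omega(b_1,\dots,b_p)\bigr)=q\bigl(w\sigma,\omega(a_1b_1,\dots,a_pb_p)\bigr)\in\omega(X_1',\dots,X_p'),\]
and so $\mathrm{Step}_\sigma$ is preserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{autThm}]
By Lemma~\ref{chainLem}, replacing each constraint with a chain on new variables reduces $\CSP(\cA)$ to $\CSP(\cA^\sharp)$ in polynomial time. The polynomial side now follows from Lemma~\ref{extendLem} and Theorem~\ref{cspThm}(\ref{easyPart}).

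Suppose that there is no common cyclic polymorphism, and fix a prime $p>|D|$. For each of the finitely many cyclic operations of arity $p$ on $D$, choose a relation of $\cA$ which it does not preserve. The chosen relations form a structure $A$ on $D$. By parts~(\ref{primePart}) and~(\ref{hardPart}) of Theorem~\ref{cspThm}, $\CSP(A)$ is NP-complete. It is a special case of $\CSP(\cA)$, which is clearly in NP.

To decide the criterion, it suffices by Lemma~\ref{extendLem} and Theorem~\ref{cspThm}(\ref{primePart}) to search for a cyclic polymorphism of $\cA^\sharp$ of one prime arity larger than $|V(\cA^\sharp)|$.
\end{proof}

\section{Frozen Homomorphisms and Automata}
\label{frozenSection}

Fix a structure $H$ and an integer $r\geq1$. From now on, a \emph{colouring} is an $H$-colouring. We assume that $|V(H)|\geq2$, since otherwise our problems are trivial.

\subsection{Freezable Sets and Freezing Gadgets}

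Our first aim is a gadget which freezes a vertex while leaving a choice for its colour. In general, no single gadget can offer every colour that occurs in a frozen colouring. For instance, in a digraph, one colour may need an out-neighbour in order to be frozen while another is a sink. This leads to the following definition.

\begin{defn}
A non-empty set $B\subseteq V(H)$ is \emph{freezable} if there are a structure $K$ and a vertex $z\in V(K)$ such that, for each $a\in B$, some frozen colouring of $K$ maps $z$ to $a$. We call $(K,z)$ a \emph{witness} for $B$. A freezable set which is maximal under inclusion is a \emph{sort}.
\end{defn}

Sorts may overlap, and they do not depend on $r$.

\begin{lem}
\label{computeSorts}
The sorts can be computed from $H$.
\end{lem}

\begin{proof}
Let $k$ be the largest arity in the signature. It suffices to show that a freezable set $B$ of size $m$ has a witness with at most $k|V(H)|^m$ vertices. Let $(K,z)$ be any witness, with frozen colourings $f_1,\dots,f_m$ giving $z$ the different colours in $B$. Write $f(x):=(f_1(x),\dots,f_m(x))$.

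Define $K'$ on the vertex set $f(V(K))\times[k]$ as follows. For each tuple $t$ of $K$ and each injection $\iota$ from the set of vertices of $t$ to $[k]$, include the tuple obtained from $t$ by replacing each vertex $y$ with $(f(y),\iota(y))$. For $i\in[m]$, the map $(f(x),j)\mapsto f_i(x)$ is a colouring of $K'$. If $b\neq f_i(x)$, then some tuple $t$ of $K$ prevents $x$ from changing to $b$ under $f_i$. Any copy of $t$ with $\iota(x)=j$ then prevents $(f(x),j)$ from changing to $b$. So these colourings are frozen, and $(K',(f(z),1))$ is a witness for $B$.
\end{proof}

The next lemma allows us to assign a sort to each vertex of an instance before looking for a colouring. Its proof adapts the use of products and projections in~\cite{BLMNS}, which in turn draws on the work of Fiala and Paulusma~\cite{FP}.

\begin{lem}
\label{listLem}
Given $G$, one can compute in polynomial time sets $L(x)\subseteq V(H)$ for $x\in V(G)$ such that
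\begin{enumerate}[(a)]
\item\label{containsFrozen} every frozen colouring $f$ of $G$ satisfies $f(x)\in L(x)$ for all $x$, and
\item\label{isFreezable} each $L(x)$ is empty or freezable.
\end{enumerate}
\end{lem}

\begin{proof}
Start with $L(x):=V(H)$ for all $x$. For $t\in R(G)$, an \emph{$L$-colouring of $t$} is a map $g$ on the set of vertices of $t$ such that $g(t)\in R(H)$ and $g(y)\in L(y)$ for each such vertex $y$. Say that $g$ \emph{blocks $b$ at $x$} if, after the value at $x$ is changed to $b$, the image of $t$ is no longer in $R(H)$. Repeatedly delete a colour $a$ from a set $L(x)$ whenever one of the following conditions fails:
\begin{enumerate}[(i)]
\item\label{support} every tuple containing $x$ has an $L$-colouring $g$ with $g(x)=a$;
\item\label{blocking} for every $b\in V(H)\setminus\{a\}$, some tuple containing $x$ has an $L$-colouring $g$ with $g(x)=a$ which blocks $b$ at $x$.
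\end{enumerate}
This takes polynomial time. If $f$ is frozen, then its restrictions to the tuples of $G$ show, by induction, that $f(x)$ is never deleted from $L(x)$. This proves~(\ref{containsFrozen}).

Now consider the final sets, and let $N:=|V(H)|$. Let $K$ have the vertices $(x,a_1,\dots,a_N)$ with $x\in V(G)$ and $a_1,\dots,a_N\in L(x)$. For each tuple $t$ of $G$ and all $L$-colourings $g_1,\dots,g_N$ of $t$, include in $K$ the tuple obtained from $t$ by replacing each vertex $y$ with $(y,g_1(y),\dots,g_N(y))$. For each $i\in[N]$, the projection $(x,a_1,\dots,a_N)\mapsto a_i$ is a colouring of $K$.

We claim that it is frozen. Let $v=(x,a_1,\dots,a_N)$ and $b\neq a_i$. By~(\ref{blocking}), some tuple $t$ containing $x$ has an $L$-colouring $g_i$ with $g_i(x)=a_i$ which blocks $b$ at $x$. By~(\ref{support}), the same tuple has $L$-colourings $g_j$ with $g_j(x)=a_j$ for all $j\neq i$. The corresponding tuple of $K$ contains $v$ and prevents it from changing to $b$. This proves the claim. Choosing $a_1,\dots,a_N$ to include all elements of $L(x)$ gives~(\ref{isFreezable}).
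\end{proof}

A witness cannot be used as a gadget as it stands. Once further tuples are attached at $z$, they may help to freeze $z$ in a colour outside of $B$. Replacing each vertex with several twins prevents this, and also deals with larger values of $r$.

\begin{defn}[Freezing Gadget]
For each sort $B$, fix a witness $(K_B,z_B)$. Let $J_B$ be the structure with vertex set $V(K_B)\times\{0,\dots,r\}$ defined as follows. For each tuple $t$ of $K_B$ and each map $\iota$ from the set of vertices of $t$ to $\{0,\dots,r\}$, include the tuple obtained from $t$ by replacing each vertex $y$ with $(y,\iota(y))$. The \emph{root} of $J_B$ is $(z_B,0)$. The \emph{lift} of a colouring $g$ of $K_B$ is the colouring $(x,i)\mapsto g(x)$ of $J_B$.
\end{defn}

\begin{lem}
\label{gadgetLem}
Let $B$ be a sort.
\begin{enumerate}[(a)]
\item\label{liftFrozen} The lift of a frozen colouring of $K_B$ is an $r$-frozen colouring of $J_B$.
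\item\label{frozenLift} Suppose that $G$ contains a copy of $J_B$ in which only the root lies in any further tuples of $G$. Then every frozen colouring of $G$ restricts on this copy to the lift of a frozen colouring of $K_B$, and maps the root into $B$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $g$ be a frozen colouring of $K_B$. Suppose that a colouring $f$ of $J_B$ differs from the lift of $g$ precisely on a set $S$ with $1\leq|S|\leq r$. Choose $(x,\iota(x))\in S$ and, for each $y\neq x$, choose $\iota(y)$ with $(y,\iota(y))\notin S$. Then $y\mapsto f(y,\iota(y))$ is a colouring of $K_B$ which differs from $g$ precisely at $x$. This contradiction proves~(\ref{liftFrozen}).

For~(\ref{frozenLift}), let $f$ be a frozen colouring of $G$, let $x\in V(K_B)$ and let $0\leq i\leq r$. Every tuple containing $(x,1)$ belongs to $J_B$ and contains no other copy of $x$. Replacing $(x,1)$ with $(x,i)$ in it therefore gives a tuple of $J_B$. Hence, giving $(x,1)$ the colour $f(x,i)$ yields a colouring of $G$, and so $f(x,i)=f(x,1)$. Thus $f$ restricts to the lift of a colouring $g$ of $K_B$. If some vertex $x$ could change colour under $g$, then $(x,1)$ could make the same change under $f$. So $g$ is frozen. It follows that $B\cup\{g(z_B)\}$ is freezable, and hence $g(z_B)\in B$ by maximality.
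\end{proof}

\subsection{Fans and the General Dichotomy Theorem}

If there are no sorts, then no structure has a frozen colouring and our problems are trivial. So assume that there is at least one, and let
\[D:=\{(B,a): B\text{ is a sort and }a\in B\}.\]
We now describe the possible neighbourhoods of a set of at most $r$ vertices.

\begin{defn}
A \emph{fan} $F$ is given by the following data:
\begin{itemize}
\item a set $[s]$ of vertices, where $1\leq s\leq r$, called the \emph{centre};
\item a finite sequence of tuples, called \emph{spokes}, each with a symbol from the signature and each containing a vertex of the centre;
\item a sort $B_v$ for each vertex $v$ of the centre or of a spoke.
\end{itemize}
The vertices outside of the centre are called \emph{leaves}. We require that each leaf occurs in exactly one position of exactly one spoke. The \emph{type} of a spoke records its symbol and, for each position, either the vertex of the centre or the sort of the leaf in that position.
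\end{defn}

We regard a fan as a structure with the signature of $H$. There are only finitely many types of spokes, although the number of spokes in a fan is unbounded.

\begin{defn}
A colouring $g$ of a fan $F$ is \emph{sorted} if $g(v)\in B_v$ for every vertex $v$. Let $U(F)$ be the set of sorted colourings $g$ of $F$ such that no other colouring of $F$, sorted or not, agrees with $g$ on all of the leaves. We identify $g$ with the tuple of pairs $(B_v,g(v))$, listing first the centre and then the leaves in order of appearance. In this way, $U(F)$ becomes a relation on $D$, which we call a \emph{fan relation}.
\end{defn}

We can now state Theorem~\ref{mainThm} in full.

\begin{thm}
\label{generalThm}
If the fan relations have a common cyclic polymorphism, then \Frz{r} is solvable in polynomial time. Otherwise, it is NP-complete. It is decidable, given $H$ and $r$, whether such a polymorphism exists.
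\end{thm}

The fan relations are defined by an automaton $\cA_{H,r}$ over $D$, which we describe next. It has a \emph{centre type} of arity $s$ for each sequence $(B_1,\dots,B_s)$ of sorts with $1\leq s\leq r$. Its other types are the types of spokes, each with arity equal to its number of leaves. Its states are an initial state, a dead state, and all pairs $(c,Y)$ with $c\in V(H)^s$ and $Y\subseteq V(H)^s$ for some $s\in[r]$. The transitions are as follows:
\begin{itemize}
\item In the initial state, on reading the centre type $(B_1,\dots,B_s)$ with values $(B_1,c_1),\dots,(B_s,c_s)$, move to $(c,V(H)^s)$, where $c=(c_1,\dots,c_s)$.
\item In the state $(c,Y)$ with $c\in V(H)^s$, suppose that we read a spoke whose centre vertices lie in $[s]$, with values of the correct sorts on its leaves. Move to $(c,Y')$, where $Y'$ consists of those $y\in Y$ which, together with the colours of the leaves, map the spoke into the corresponding relation of $H$.
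\item In every other case, move to the dead state.
\end{itemize}
The accepting states are the pairs $(c,\{c\})$. At each stage, $Y$ is the set of colourings of the centre which are compatible with the leaves read so far. This gives the following.

\begin{obs}
\label{fanAut}
If a word $w$ consists of the centre type of a fan $F$ followed by the types of its spokes, then $R_w=U(F)$. All other relations of $\cA_{H,r}$ are empty.
\end{obs}

The proof of Theorem~\ref{generalThm} is thereby reduced to two lemmas.

\begin{lem}
\label{toAut}
\Frz{r} reduces to $\CSP(\cA_{H,r})$ in polynomial time. The reduction preserves the number of solutions.
\end{lem}

\begin{lem}
\label{fromAut}
$\CSP(\cA_{H,r})$ reduces to \Frz{r} in polynomial time. There is also a polynomial-time Turing reduction, in the same direction, between the corresponding counting problems.
\end{lem}

\subsection{The Reductions}

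It is convenient to write a constraint as $(F,\pi)$, where $F$ is a fan and $\pi$ maps the vertices of $F$ to variables. It is satisfied by $h$ when $h\circ\pi\in U(F)$. If a variable only occurs in positions of sort $B$, then we identify its value $(B,a)$ with the colour $a$.

\begin{proof}[Proof of Lemma~\ref{toAut}]
Given $G$, compute the sets $L(x)$ of Lemma~\ref{listLem}. If one of them is empty, then $G$ has no frozen colouring and we output an instance with no solution, such as a single fan without spokes. Otherwise, choose a sort $B_x\supseteq L(x)$ for each $x\in V(G)$.

The variables are the vertices of $G$. For each $S\subseteq V(G)$ with $1\leq|S|\leq r$, form a fan $F_S$ whose centre is a copy of $S$ and which has one spoke for each tuple of $G$ meeting $S$. In this spoke, each occurrence of a vertex outside of $S$ is replaced by a new leaf. Let $\pi_S:V(F_S)\to V(G)$ be the natural map, give each vertex $v$ of $F_S$ the sort $B_{\pi_S(v)}$, and impose the constraint $(F_S,\pi_S)$. As $r$ is fixed, this takes polynomial time.

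Let $f$ be a colouring of $G$. The colourings of $G$ which agree with $f$ outside of $S$ correspond bijectively to the colourings of $F_S$ which agree with $f\circ\pi_S$ on the leaves. If $f$ is $r$-frozen, then $f(x)\in B_x$ for all $x$ by Lemma~\ref{listLem}, and so $f$ satisfies every constraint. Conversely, a solution is a colouring of $G$, since each tuple meets some singleton $S$, and it is $r$-frozen by the same correspondence. So the solutions are precisely the $r$-frozen colourings of $G$.
\end{proof}

In the other direction, the difficulty is that a variable must take part in many constraints, while each tuple that we attach to it might help to freeze it. We deal with this by giving each fan a second, private, centre. Freezing the private centre enforces the constraint, and also forces the two centres to receive the same colours.

\begin{proof}[Proof of Lemma~\ref{fromAut}]
Let $I$ be an instance of $\CSP(\cA_{H,r})$. If some word in $I$ does not describe a fan, or some variable occurs in positions of two different sorts, then $I$ has no solution and we output a single isolated vertex. So assume that every constraint has the form $(F,\pi)$ and that each variable $x$ has a well-defined sort $B_x$.

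For $m\geq1$, construct a structure $G_m$ as follows:
\begin{itemize}
\item For each variable $x$, take a vertex $x$ and $m$ new copies of $J_{B_x}$, and identify their roots with $x$.
\item For each constraint $(F,\pi)$, add the images under $\pi$ of the spokes of $F$.
\item For each constraint $(F,\pi)$, add a new \emph{private} vertex for each vertex of the centre of $F$. Let $\pi'$ map the centre to these vertices and agree with $\pi$ on the leaves. Add the images under $\pi'$ of the spokes of $F$.
\end{itemize}
We claim that the $r$-frozen colourings of $G_m$ are precisely the maps $f$ such that
\begin{enumerate}[(i)]
\item\label{onVariables} the restriction of $f$ to the variables is a solution of $I$,
\item\label{onGadgets} the restriction of $f$ to each copy of $J_B$ is the lift of a frozen colouring of $K_B$, and
\item\label{onPrivate} $f\circ\pi'=f\circ\pi$ for each constraint $(F,\pi)$.
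\end{enumerate}

First, let $f$ be $r$-frozen. By Lemma~\ref{gadgetLem}(\ref{frozenLift}), it satisfies~(\ref{onGadgets}) and $f(x)\in B_x$ for each variable $x$. Consider a constraint $(F,\pi)$. It has at most $r$ private vertices, and they only lie in the images under $\pi'$ of the spokes of $F$. So any colouring of $F$ which agrees with $f\circ\pi'$ on the leaves can be used to recolour them, and must therefore equal $f\circ\pi'$. One such colouring is $f\circ\pi$, which is sorted. Hence $f\circ\pi=f\circ\pi'\in U(F)$, which gives~(\ref{onVariables}) and~(\ref{onPrivate}).

Conversely, a map $f$ satisfying (\ref{onVariables})--(\ref{onPrivate}) is a colouring of $G_m$. Let $g$ be a colouring which differs from $f$ on at most $r$ vertices. By Lemma~\ref{gadgetLem}(\ref{liftFrozen}), $g$ agrees with $f$ on every gadget, and in particular on every variable. For each constraint, $g\circ\pi'$ now agrees on the leaves with $f\circ\pi'\in U(F)$, and so the two are equal. Thus $g=f$, and the claim is proved.

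For a sort $B$ and $a\in B$, let $\nu(B,a)$ be the number of frozen colourings of $K_B$ which map $z_B$ to $a$. This is a positive integer. By the claim, the number of $r$-frozen colourings of $G_m$ is
\begin{equation}
\label{weighted}
\sum_{h}W(h)^m,\quad\text{where}\quad W(h):=\prod_x\nu(B_x,h(x)),
\end{equation}
and the sum is over the solutions $h$ of $I$. In particular, $I$ has a solution if and only if $G_1$ has an $r$-frozen colouring.

For counting, we use standard interpolation, as in~\cite{DG}. If $I$ has $n$ variables, then $W(h)$ is determined by the number of times that $h$ uses each element of $D$. So we can list distinct positive integers $W_1,\dots,W_M$, with $M\leq(n+1)^{|D|}$, which include all possible values of $W(h)$. Let $n_j$ be the number of solutions with $W(h)=W_j$. By~(\ref{weighted}), the oracle gives $\sum_jn_jW_j^m$ for $m=1,\dots,M$. This Vandermonde system is non-singular and its entries have polynomially many digits. Solving it gives $n_1+\dots+n_M$, which is the number of solutions of $I$.
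\end{proof}

\begin{proof}[Proof of Theorem~\ref{generalThm}]
By Lemmas~\ref{toAut} and~\ref{fromAut}, \Frz{r} is polynomial-time equivalent to $\CSP(\cA_{H,r})$. By Lemma~\ref{computeSorts}, the automaton can be computed from $H$ and $r$. The result follows from Observation~\ref{fanAut} and Theorem~\ref{autThm}.
\end{proof}

Finally, we show that any classification of these problems must include that of constraint satisfaction.

\begin{prop}
\label{allCSP}
For every structure $A$ with at least one tuple and every $r\geq1$, there is a structure $H$ such that \Frz{r} is polynomial-time Turing equivalent to $\CSP(A)$.
\end{prop}

\begin{proof}
Obtain $H$ from $A$ by increasing each arity by $r$ and extending each tuple with $r$ new vertices of its own. Suppose that every vertex of $G$ lies in a tuple. Two distinct $H$-colourings of $G$ map some tuple $t$ to distinct tuples of $H$. These differ in all $r$ new positions and in at least one old position. The vertices of $t$ in these $r+1$ positions are distinct, since they receive distinct colours. So every $H$-colouring of $G$ is $r$-frozen. If some vertex lies in no tuple, then no colouring is frozen. It thus suffices to compare $\CSP(A)$ with $\CSP(H)$.

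An instance of $\CSP(A)$ becomes one of $\CSP(H)$ when each tuple is extended with $r$ new vertices. Conversely, consider an instance of $\CSP(H)$. Reject it if a vertex in a new position also occurs in a different position or with a different symbol. Otherwise, whenever two tuples share a vertex in a new position, identify them position by position. When this is no longer possible, deleting the new positions gives an equivalent instance of $\CSP(A)$.
\end{proof}

\section{Counting Frozen Homomorphisms}
\label{countSection}

Let $\#\CSP(A)$ be the problem of counting the homomorphisms from a given structure to $A$. An operation $\mu:D^3\to D$ is \emph{Mal'tsev} if $\mu(x,y,y)=\mu(y,y,x)=x$ for all $x,y\in D$.

\begin{thm}[Bulatov and Dalmau~\cite{BD}; Bulatov~\cite{BulatovCount}; Dyer and Richerby~\cite{DR}]
\label{countCSP}
For every structure $A$, the problem $\#\CSP(A)$ is either solvable in polynomial time or \#P-complete, according to a decidable criterion. It is \#P-complete if $A$ has no Mal'tsev polymorphism.
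\end{thm}

We cannot apply this to $\cA_{H,r}^\sharp$, because the chains in Lemma~\ref{chainLem} are not unique. Instead, we show that a Mal'tsev polymorphism makes large fans unnecessary.

\begin{lem}
\label{centreOnly}
Suppose that the fan relations have a common Mal'tsev polymorphism. If two sorted colourings of a fan $F$ agree on the centre and one of them is in $U(F)$, then so is the other.
\end{lem}

\begin{proof}
Write the colourings as $(c,\ell)\in U(F)$ and $(c,\ell')$, where $c$ is the colouring of the centre. Let $F'$ be the fan with the same centre and two copies of the sequence of spokes of $F$, on separate leaves. Since $\ell$ alone determines the colouring of the centre, $U(F')$ contains
\[(c,\ell,\ell'),\qquad(c,\ell,\ell)\qquad\text{and}\qquad(c,\ell',\ell).\]
Applying the Mal'tsev operation gives $(c,\ell',\ell')\in U(F')$. This says that $c$ is the only colouring of the centre compatible with $\ell'$, and so $(c,\ell')\in U(F)$.
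\end{proof}

\begin{proof}[Proof of Theorem~\ref{countThm}]
The problem is in \#P. By Lemmas~\ref{toAut} and~\ref{fromAut}, it is equivalent to counting the solutions of an instance of $\CSP(\cA_{H,r})$. If the fan relations have no common Mal'tsev polymorphism, then, as there are only finitely many ternary operations on $D$, some finite set of them has none. In this case the problem is \#P-complete by Theorem~\ref{countCSP}.

So suppose that there is a common Mal'tsev polymorphism. Given a fan $F$, let $F_0$ be obtained by keeping the centre and just one spoke of each type which occurs in $F$. Let $g$ be a sorted colouring of $F$. Define $g'$ from $g$ by colouring the leaves of each spoke in the same way as those of the spoke of $F_0$ of the same type. Then $g'$ is sorted, and $g'\in U(F)$ if and only if the restriction of $g$ to $F_0$ is in $U(F_0)$. By Lemma~\ref{centreOnly}, we conclude that
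\begin{equation}
\label{smallFan}
g\in U(F)\iff g|_{F_0}\in U(F_0).
\end{equation}

Let $F_1,\dots,F_n$ be the fans obtained by restoring one of the other spokes of $F$ to $F_0$. A map $g$ is a sorted colouring of $F$ if and only if its restrictions to $F_0,\dots,F_n$ are sorted colourings. Applying~(\ref{smallFan}) to $F$ and to each $F_i$, we see that $g\in U(F)$ if and only if $g|_{F_i}\in U(F_i)$ for $0\leq i\leq n$.

Let $T$ be the number of types of spokes, and let $A$ be the structure on $D$ whose relations come from the fans with at most $T+1$ spokes. We have shown that each constraint can be replaced in polynomial time by constraints of $A$, with no new variables and no change to the set of solutions. Conversely, each relation of $A$ is a fan relation, and a variable which lies in no constraint just multiplies the count by $|D|$. So our problem is equivalent to $\#\CSP(A)$, and Theorem~\ref{countCSP} applies.
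\end{proof}

\begin{rem}
This criterion is also decidable. By Theorem~\ref{countCSP}, we only need to test whether a given operation $\mu:D^3\to D$ preserves all fan relations. To do so, run four copies of $\cA_{H,r}$ on a common word of types, feeding the fourth with the image under $\mu$ of the values fed to the first three. Then check whether it is possible for the first three to accept while the fourth does not. This is a finite reachability problem; cf.~\cite{BGKW}.
\end{rem}

\section{Frozen Homomorphisms with Two Colours}
\label{booleanSection}

In this section, $V(H)=\{0,1\}$ and, until the final example, $r=1$. Thus we are asking whether a Boolean formula has an isolated satisfying assignment.

\begin{defn}
Let $R\subseteq\{0,1\}^k$ and $\emptyset\neq P\subseteq[k]$. Let $R_P$ be the set of tuples in $R$ which are constant on $P$. A tuple in $R_P$ is \emph{$P$-critical} if flipping all of its entries in $P$ gives a tuple outside of $R$. We call $R$ \emph{uniform} if, for each $P$, either all or none of the tuples in $R_P$ are $P$-critical.
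\end{defn}

A relation is \emph{affine} if it is preserved by $x+y+z \bmod 2$, and \emph{bijunctive} if it is preserved by the ternary majority operation. Every affine relation is uniform: if flipping $P$ keeps one of its tuples in the relation, then it does so for all of them.

\begin{thm}
\label{booleanThm}
Let $V(H)=\{0,1\}$. Then \Frz{1} is solvable in polynomial time if one of the following holds:
\begin{enumerate}[(a)]
\item\label{notFreezable} the set $\{0,1\}$ is not freezable;
\item\label{constantCase} for some $c\in\{0,1\}$, every non-empty relation $R$ of $H$ contains $(c,\dots,c)$, and this tuple is $P$-critical whenever $R$ has a $P$-critical tuple;
\item\label{affineCase} every relation of $H$ is affine;
\item\label{bijCase} every relation of $H$ is bijunctive and uniform.
\end{enumerate}
Otherwise, it is NP-complete.
\end{thm}

\begin{proof}
If~(\ref{notFreezable}) holds, then Lemma~\ref{listLem} leaves at most one colouring to check. So assume that $\{0,1\}$ is freezable. It is then the only sort, and we identify $D$ with $\{0,1\}$. The type of a spoke is a pair $(R,P)$, where $P$ is the set of positions occupied by the centre. A colouring of a fan $F$ lies in $U(F)$ if and only if some spoke, of type $(R,P)$ say, is mapped to a $P$-critical tuple.

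If~(\ref{constantCase}) holds, then every non-empty fan relation contains $(c,\dots,c)$, and so is preserved by the binary constant operation with value $c$. If~(\ref{affineCase}) or~(\ref{bijCase}) holds, then uniformity shows that each $U(F)$ is either empty or the set of all colourings of $F$. The fan relations are then all preserved by $x+y+z$, or all by majority. Each of these three operations is cyclic, so the polynomial side follows from Theorem~\ref{generalThm}.

By Schaefer's theorem~\cite{Schaefer}, a finite set of Boolean relations has an NP-complete constraint satisfaction problem unless it is preserved by a constant, $x+y+z$, majority, $\vee$ or $\wedge$. By Lemma~\ref{fromAut}, it therefore suffices to show that, if one of these six operations $\omega$ preserves all fan relations, then (\ref{constantCase}), (\ref{affineCase}) or~(\ref{bijCase}) holds.

First we show that $\omega$ preserves each relation $R$ of $H$. Take a witness $(K,z)$ for $\{0,1\}$, with frozen colourings $f_0,f_1$ such that $f_c(z)=c$. For each $c$, some tuple of $K$ prevents $z$ from changing colour under $f_c$. This gives a type $\sigma_c$ of spoke which has a critical tuple with centre colour $c$ and also, by $f_{1-c}$, a tuple with centre colour $1-c$. If $F$ has three spokes, of types $(R,\{1\})$, $\sigma_0$ and $\sigma_1$, then the projection of $U(F)$ onto the first spoke is $R$. So $\omega$ preserves $R$.

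If $\omega$ is $x+y+z$, then we have~(\ref{affineCase}). If $\omega$ is constant, then considering fans with one spoke gives~(\ref{constantCase}).

Next, let $\omega$ be majority. Suppose that $R_P$ contains a $P$-critical tuple $t$ and a tuple $s$ which is not $P$-critical. By flipping $s$ on $P$ if necessary, we may assume that $s$ and $t$ agree on $P$. For the fan $F$ with three spokes of type $(R,P)$, the colourings which map the spokes to $(t,s,s)$, $(s,t,s)$ and $(s,s,t)$ lie in $U(F)$. Their majority $(s,s,s)$ does not. This contradiction gives~(\ref{bijCase}).

Finally, let $\omega$ be $\vee$; the case of $\wedge$ is symmetric. Identify tuples with subsets of $[k]$. Suppose that $s,t\in R_P$ agree on $P$ and that $t\subseteq s$. If $t$ is $P$-critical, then so is $s$, as we see by applying $\vee$ to the colourings $(t,s)$ and $(s,t)$ of a fan with two spokes of type $(R,P)$. We use this twice:
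\begin{itemize}
\item Let $x,y\in R$ with $P:=x\setminus y\neq\emptyset$. Then $x\cup y$ is in $R$ and is not $P$-critical. So neither is $x$, which means that $x\cap y\in R$.
\item Let $u\subseteq x\subsetneq v$ be in $R$ and let $P:=v\setminus x$. Then $x$ is not $P$-critical. So neither is $u$, which means that $u\cup(v\setminus x)\in R$.
\end{itemize}
Thus a non-empty $R$ is closed under unions and intersections, and has a least element $u$ and a greatest element $v$. The family $\{x\setminus u:x\in R\}$ is also closed under complementation in $v\setminus u$, and hence under symmetric difference. So $R$ is affine and~(\ref{affineCase}) holds.
\end{proof}

For example, let $H$ be the digraph with arcs $(0,0)$, $(0,1)$ and $(1,1)$. A directed $2$-cycle shows that $\{0,1\}$ is freezable. The only $\{1\}$-critical arc is $(0,0)$ and the only $\{2\}$-critical arc is $(1,1)$. So none of (\ref{notFreezable})--(\ref{bijCase}) holds, and \Frz{1} is NP-complete. In contrast, every graph with two vertices is tractable~\cite{BLMNS}.

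The complexity can also depend on $r$. Let $H$ have the single relation
\[R:=\left\{(x,x',y,y')\in\{0,1\}^4: x\neq x',\ y\neq y',\ x\vee y=1\right\}.\]
It is bijunctive, and it is uniform because each of its tuples has exactly two ones. So \Frz{1} is solvable in polynomial time. A single tuple shows that $\{0,1\}$ is freezable. For $r=2$, take a fan $F$ with centre $\{1,2\}$ and spokes $(1,2,y_i,y_i')$ for $i\in[3]$. On the leaves, $U(F)$ says that $y_i\neq y_i'$ for all $i$ and that $y_i=0$ for some $i$. This expresses negation and clauses of length three, so \Frz{2} is NP-complete by Lemma~\ref{fromAut}.

\section{Concluding Remarks}
\label{conclusion}

Our results concern the isolated vertices of the reconfiguration graph. They do not classify the $H$-\textsc{Recolouring} problem, also studied in~\cite{BLMNS}, of deciding whether two given colourings lie in the same component.

Every fan for $r$ is also a fan for $r+1$. So, by Theorem~\ref{generalThm}, each structure $H$ has a threshold $r(H)\in\{1,2,\dots,\infty\}$ such that \Frz{r} falls on the polynomial side precisely when $r<r(H)$. We can test any one value of $r$, but we do not know how to test all of them at once.

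\begin{ques}
Is $r(H)$ computable from $H$?
\end{ques}

One could replace the condition of being frozen with other conditions on the colours in each neighbourhood. Theorem~\ref{autThm} gives algorithms in this generality, but our hardness proof does not carry over. It uses the fact that the colour of a frozen vertex is determined by its neighbours, so that a twin must copy it. Without this property, quite different tractable problems appear. For example, a strongly connected digraph has a $2$-colouring in which every vertex has an out-neighbour of the other colour if and only if it has a directed cycle of even length. This can be decided in polynomial time by the structure theorem of McCuaig~\cite{McCuaig} and of Robertson, Seymour and Thomas~\cite{RST}.

\begin{ques}
Consider colouring problems for digraphs in which each vertex must satisfy a fixed condition on its own colour, the set of colours of its in-neighbours and the set of colours of its out-neighbours. Is every such problem either solvable in polynomial time or NP-complete?
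\end{ques}

\begin{thebibliography}{99}

\bibitem{BK} L.~Barto and M.~Kozik. Absorbing subalgebras, cyclic terms, and the constraint satisfaction problem. \emph{Log. Methods Comput. Sci.}, 8(1:07), 2012.

\bibitem{BCP} N.~Beldiceanu, M.~Carlsson, and T.~Petit. Deriving filtering algorithms from constraint checkers. In \emph{Proc. CP 2004}, pages 107--122, 2004.

\bibitem{BC} P.~Bonsma and L.~Cereceda. Finding paths between graph colourings: PSPACE-completeness and superpolynomial distances. \emph{Theoret. Comput. Sci.}, 410:5215--5226, 2009.

\bibitem{BLMNS} R.~C. Brewster, J.-B. Lee, B.~Moore, J.~A. Noel, and M.~Siggers. Graph homomorphism reconfiguration and frozen $H$-colorings. \emph{J. Graph Theory}, 94:398--420, 2020.

\bibitem{BulatovCount} A.~A. Bulatov. The complexity of the counting constraint satisfaction problem. \emph{J. ACM}, 60(5):Art.~34, 2013.

\bibitem{Bulatov} A.~A. Bulatov. A dichotomy theorem for nonuniform CSPs. In \emph{Proc. 58th FOCS}, pages 319--330, 2017.

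\bibitem{BD} A.~A. Bulatov and V.~Dalmau. Towards a dichotomy theorem for the counting constraint satisfaction problem. \emph{Inform. and Comput.}, 205:651--678, 2007.

\bibitem{BGKW} A.~Bulatov, X.~Gong, B.~Khoussainov, and X.~Wang. Automatic constraint satisfaction problem. arXiv:2604.19266, 2026.

\bibitem{BJK} A.~Bulatov, P.~Jeavons, and A.~Krokhin. Classifying the complexity of constraints using finite algebras. \emph{SIAM J. Comput.}, 34:720--742, 2005.

\bibitem{CHJ} L.~Cereceda, J.~van~den Heuvel, and M.~Johnson. Finding paths between 3-colorings. \emph{J. Graph Theory}, 67:69--82, 2011.

\bibitem{DG} M.~Dyer and C.~Greenhill. The complexity of counting graph homomorphisms. \emph{Random Structures Algorithms}, 17:260--289, 2000.

\bibitem{DR} M.~Dyer and D.~Richerby. An effective dichotomy for the counting constraint satisfaction problem. \emph{SIAM J. Comput.}, 42:1245--1274, 2013.

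\bibitem{FV} T.~Feder and M.~Y. Vardi. The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory. \emph{SIAM J. Comput.}, 28:57--104, 1998.

\bibitem{FP} J.~Fiala and D.~Paulusma. A complete complexity classification of the role assignment problem. \emph{Theoret. Comput. Sci.}, 349:67--81, 2005.

\bibitem{GJ} L.~A. Goldberg and M.~Jerrum. The complexity of counting locally maximal satisfying assignments of Boolean CSPs. \emph{Theoret. Comput. Sci.}, 634:35--46, 2016.

\bibitem{GKMP} P.~Gopalan, P.~G. Kolaitis, E.~Maneva, and C.~H. Papadimitriou. The connectivity of Boolean satisfiability: computational and structural dichotomies. \emph{SIAM J. Comput.}, 38:2330--2355, 2009.

\bibitem{HN} P.~Hell and J.~Ne\v{s}et\v{r}il. On the complexity of $H$-coloring. \emph{J. Combin. Theory Ser. B}, 48:92--110, 1990.

\bibitem{Kalampakas} A.~Kalampakas. Automatic constraints with few subpowers and graphoid recognition. arXiv:2609.07891, 2026.

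\bibitem{Kimura} K.~Kimura. Towards an algebraic approach to the reconfiguration CSP. arXiv:2511.22914, 2025.

\bibitem{LMS} B.~L\'ev\^eque, M.~M\"uhlenthaler, and T.~Suzan. Reconfiguration of digraph homomorphisms. arXiv:2205.09210, 2022.

\bibitem{McCuaig} W.~McCuaig. P\'olya's permanent problem. \emph{Electron. J. Combin.}, 11:R79, 2004.

\bibitem{RST} N.~Robertson, P.~D. Seymour, and R.~Thomas. Permanents, Pfaffian orientations, and even directed circuits. \emph{Ann. of Math. (2)}, 150:929--975, 1999.

\bibitem{Schaefer} T.~J. Schaefer. The complexity of satisfiability problems. In \emph{Proc. 10th STOC}, pages 216--226, 1978.

\bibitem{Wrochna} M.~Wrochna. Homomorphism reconfiguration via homotopy. \emph{SIAM J. Discrete Math.}, 34:328--350, 2020.

\bibitem{ZM} L.~Zdeborov\'a and M.~M\'ezard. Constraint satisfaction problems with isolated solutions are hard. arXiv:0810.1499, 2008.

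\bibitem{Zhuk} D.~Zhuk. A proof of the CSP dichotomy conjecture. \emph{J. ACM}, 67(5):Art.~30, 2020.

\end{thebibliography}

\end{document}
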